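\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\one}{{\bf 1}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\pty}{{\oplus}}
\newcommand{\ptyc}{\overline{\oplus}}

\begin{document}

\title{Learning symmetric $k$-juntas: a short proof without primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolountzakis, Markakis and Mehta showed that symmetric $k$-juntas can be learned from uniform
examples in time $n^{O(k/\log k)}$. Their main theorem says that a symmetric boolean function of $k$
variables, other than a constant or a parity, has a non-zero Fourier coefficient of positive order
$O(k/\log k)$. We give a short, self-contained proof of this theorem, with the better bound
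$O(k^{2/3}\log k)$. It uses the pigeonhole principle and one Chebyshev polynomial, and no number
theory. Changing one scale in the proof gives $O(\sqrt{k}\,\log^{3/2}k)$, which improves the
$O(k^{0.525})$ bound of Shpilka and Tal.
\end{abstract}

\section{Introduction}

A $k$-junta is a boolean function of $n$ variables whose value is determined by at most $k$ of them.
The problem of learning juntas, which goes back to Blum and Langley~\cite{Blum,BL}, is to recover
such a function from its values at uniformly random points. Trying all sets of $k$ variables takes
time about $n^k$.

For juntas that are symmetric in their relevant variables, Mossel, O'Donnell and
Servedio~\cite{MOS} observed that it is enough to find one non-zero Fourier coefficient of positive
order. The search takes time about $n^t$, where $t$ answers the following question:
\begin{quote}
Up to what order $t$ must one look to be sure of finding a non-zero Fourier coefficient of positive
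order in a symmetric boolean function of $k$ variables, constants and parities excepted?
\end{quote}

The first bounds were $2k/3$~\cite{MOS} and $3k/31$~\cite{LMMV}. Kolountzakis, Markakis and
Mehta~\cite{KMM} obtained the first sublinear one, $O(k/\log k)$; see also~\cite{KLMMV}. Their proof
combines the Siegel--Walfisz theorem, repeated use of Lucas' theorem and a comparison of moments.
Shpilka and Tal~\cite{ST} proved the bound $O(\Gamma(k)+\sqrt k)$, where $\Gamma(k)$ is the largest gap
between consecutive primes up to $k$. This is $O(k^{0.525})$ by a theorem of Baker, Harman and
Pintz~\cite{BHP}. Even to deduce $O(k/\log k)$ from it one needs $\Gamma(k)=O(k/\log k)$, which is
normally obtained from the prime number theorem with an error term. Recently Sun and Wang~\cite{SW}
proved the bound $O(k^{1/3}\log^{2/3}k)$ for {\em balanced} functions, without prime gaps. Their
argument is much longer than the one given here, and they point out that their deduction does not
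apply to unbalanced functions.

We prove the theorem of~\cite{KMM}, in the stronger form $O(k^{2/3}\log k)$, from first principles
(Theorem~\ref{th:main}). The whole proof consists of three short lemmas. It uses no primes or
congruences, and it does not distinguish balanced from unbalanced functions. A small refinement gives
$O(\sqrt k\,\log^{3/2}k)$ (Theorem~\ref{th:sqrt}), which to our knowledge is the best unconditional
bound that covers unbalanced functions.

\subsection*{Techniques}
As in~\cite{KMM}, a counterexample yields a polynomial $P$, of degree well below $k$, whose values
at $0,\ldots,k-1$ lie in $\{-1,0,1\}$. Instead of determining these values, we replace $P$ by a signed
sum $Y$ of its shifts. By the pigeonhole principle we can choose $Y\neq0$ so that it vanishes on a
long run of integers in the middle of the range. We then look at the first integer beyond this run at
which $Y$ is not zero. After multiplication by a Chebyshev polynomial, the value there outweighs all
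the other terms of a finite difference that has to vanish.

Each of these devices has been used before. The pigeonhole step is a case of Siegel's lemma, and
studying the first non-zero value of an auxiliary function is a standard plan in transcendence theory.
Borwein, Erd\'elyi and K\'os~\cite{BEK} used Chebyshev polynomials to isolate the first coefficient of
a polynomial with a high-order zero at $1$, and Erd\'elyi~\cite{Erdelyi} treated coefficients of
binomial size. The work closest to ours in method is~\cite{SW}, which also uses an integer combination
of shifts found by pigeonhole, and a test polynomial that isolates the first failure of a recurrence.
There the recurrence is first produced by Hankel determinants, and its roots are then controlled by
contour estimates and a height bound. Our point is that applying the pigeonhole principle directly to
$P$ makes all of this unnecessary for the bounds claimed here.

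\section{Preliminaries}
\label{sec:prelims}

Logarithms are to base $2$, and $[k]=\{1,\ldots,k\}$.

\subsection*{Symmetric Juntas}
The {\em weight} of $x\in\{0,1\}^k$ is its number of ones. A function $f:\{0,1\}^k\to\{0,1\}$ is
{\em symmetric} if it takes a single value $f_j$ on the inputs of weight $j$, for each $j=0,\ldots,k$.
The sequence $f_0,\ldots,f_k$ is constant for the two functions $\zero,\one$, and it alternates for
parity $\pty$ and its complement $\ptyc$. A {\em symmetric $k$-junta} is a function of $n$ variables
obtained by applying a symmetric function to at most $k$ of them. The variables on which it actually
depends are called {\em relevant}.

\subsection*{Fourier Transform}
For $S\subseteq[k]$ put $\chi_S(x)=\prod_{i\in S}(1-2x_i)$. Every $f:\{0,1\}^k\to\mathbb{R}$ has the
expansion
$$
f=\sum_{S\subseteq[k]}\hat f(S)\chi_S,\qquad \hat f(S)=2^{-k}\sum_x f(x)\chi_S(x).
$$
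The {\em order} of the coefficient $\hat f(S)$ is $|S|$. On the cube we have
$\chi_S\chi_{[k]}=\chi_{[k]\setminus S}$.

\subsection*{Fourier-based Learning}
The learner sees pairs $\langle x,f(x)\rangle$, with the $x$ independent and uniform in $\{0,1\}^n$, and
must identify $f$ exactly with probability at least $1-\delta$. The following reduction is
from~\cite{MOS}. It is needed only for Corollary~\ref{cor:learning}.

\begin{fact}\label{fact:learning}
Suppose that each symmetric $f\notin\{\zero,\one,\pty,\ptyc\}$ of at most $k$ variables has
$\hat f(S)\ne0$ for some $S$ with $1\le|S|\le t$. Then symmetric $k$-juntas are learnable in time
$n^t\,\mathrm{poly}(2^k,n,\log(1/\delta))$.
\end{fact}

Indeed, the Fourier coefficients of a $k$-junta are multiples of $2^{-k}$, so those of order at most $t$
can be found exactly by sampling and rounding. If one of positive order is non-zero then, by symmetry,
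the union of the sets carrying non-zero coefficients of that order is the set of relevant variables.
The truth table can then be read from the examples. Otherwise the junta is affine over
$\mathbb{F}_2$, and Gaussian elimination finds it.

\subsection*{Chebyshev Polynomials}
The polynomial $T_m$, of degree $m$, is defined by $T_m(\cos\theta)=\cos m\theta$. Thus $|T_m|\le1$ on
$[-1,1]$. For $|y|\ge1$ we have $2T_m(y)=(y+\sqrt{y^2-1})^m+(y-\sqrt{y^2-1})^m$, and hence
\begin{equation}\label{cheb}
2\,T_m(1+u)\ge\bigl(1+\sqrt{2u}\bigr)^m\quad(u\ge0),\qquad\quad
|T_m(y)|\le(2|y|)^m\quad(|y|\ge1).
\end{equation}

\section{Main Section}

\subsection{A Polynomial Formulation}

We first pass from $f$ to a polynomial in one variable. Up to sign, it is the polynomial considered
in~\cite{KMM}; we obtain it by the symmetrization of Minsky and Papert~\cite{MP}.

\begin{lemma}\label{lm:poly}
Let $f\notin\{\zero,\one,\pty,\ptyc\}$ be a symmetric boolean function of $k$ variables whose Fourier
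coefficients of orders $1,\ldots,t$ all vanish. Then there is a real polynomial $P$ with
$$
k/3\le\deg P<k-t\qquad\mbox{and}\qquad P(0),\ldots,P(k-1)\in\{-1,0,1\}.
$$
\end{lemma}
\begin{proof}
The function $(f-\hat f(\emptyset))\chi_{[k]}=\sum_{|S|>t}\hat f(S)\chi_{[k]\setminus S}$ is a symmetric
multilinear polynomial of degree less than $k-t$. It is therefore a linear combination of the
elementary symmetric polynomials of degrees $i<k-t$, and these take the values $\binom ji$ on inputs of
weight $j$. So there is a polynomial $Q$ of degree less than $k-t$ with
$Q(j)=(-1)^j(f_j-\hat f(\emptyset))$ for $j=0,\ldots,k$. Let $P(x)=Q(x)+Q(x+1)$. Then
$$
P(j)=(-1)^j(f_j-f_{j+1})\in\{-1,0,1\},\qquad j=0,\ldots,k-1.
$$
The sequence $f_j$ is neither constant nor alternating, so $P$ is not constant. Since $P$ takes some
value at least $k/3$ times, $\deg P\ge k/3$.
\end{proof}

\subsection{A bound of $O(k^{2/3}\log k)$}

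\begin{theorem}\label{th:main}
For $k\ge2$, every symmetric boolean function $f\notin\{\zero,\one,\pty,\ptyc\}$ of $k$ variables has
$\hat f(S)\neq0$ for some $S$ with
$$
1\le|S|\le 8\lceil k^{2/3}\rceil\lceil\log k\rceil .
$$
In particular $1\le |S|\le k/\log k$ when $k$ is large.
\end{theorem}

\noindent{\bf Notation.} Let $L$ be a positive integer, to be chosen at the end, and put
$$
m=2L\lceil\log k\rceil,\qquad N=\lfloor(k-m)/2\rfloor .
$$
In the next two lemmas we assume that $f\notin\{\zero,\one,\pty,\ptyc\}$ is symmetric and that its
Fourier coefficients of orders $1,\ldots,4m$ vanish. Lemma~\ref{lm:poly} then gives a polynomial $P$
with $k/3\le\deg P<k-4m$. In particular $m<k/6$, and so $L\le m\le N\le k/2$.

\medskip
The first step is to create a run of zeros.

\begin{lemma}\label{lm:zeros}
There is a non-zero polynomial $Y$ of degree less than $2N-2m-1$ whose values at $-N,\ldots,N$ are
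integers in $[-m,m]$, and which vanishes at every integer $j$ with $|j|<L$.
\end{lemma}
\begin{proof}
Consider the $m$ shifts $P_i(x)=P(x+N+i)$, $0\le i<m$. As $2N+m\le k$, their values at $-N,\ldots,N$
lie in $\{-1,0,1\}$. They are linearly independent, because their span contains
$P_0,\Delta P_0,\ldots,\Delta^{m-1}P_0$, where $\Delta R(x)=R(x+1)-R(x)$, and these $m$ polynomials are
non-zero and have distinct degrees (recall that $\deg P\ge m$).

Hence the $2^m\ge k^{2L}$ subset sums of the $P_i$ are distinct polynomials. At the $2L-1$ integers
$j$ with $|j|<L$ they have at most $(2m+1)^{2L-1}<k^{2L}$ different lists of values. So two of them agree
at all these points, and we let $Y$ be their difference. It is a non-zero combination of the $P_i$ with
coefficients in $\{-1,0,1\}$, which gives the claim about its values. Finally, since $k\le 2N+m+1$ and
$m\ge2$, we have $\deg Y\le k-4m-1\le 2N-3m<2N-2m-1$.
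\end{proof}

The second step shows that such a run cannot be long.

\begin{lemma}\label{lm:short}
We have $\bigl(1+4\sqrt L/k\bigr)^m<k^3$.
\end{lemma}
\begin{proof}
Since $Y\ne0$ and $\deg Y<2N$, there is an integer $a\in[-N,N]$ with $Y(a)\neq0$. Choose it with $|a|$
minimal. Replacing $Y(x)$ by $Y(-x)$ if necessary, we may assume that $a\ge L$. Let
$$
H(x)=T_m\Bigl(1+\frac{4(a^2+2L-x^2)}{k^2}\Bigr).
$$
For integers $j$ with $a<|j|\le N$ we have $a^2+2L<j^2\le k^2/4$. The argument of $T_m$ then lies in
$[0,1]$, so $|H(j)|\le1$. As binomial coefficients decrease away from the middle,
\begin{equation}\label{tail}
\binom{2N}{N+j}|H(j)|\le\binom{2N}{N+a}\qquad(a<|j|\le N).
\end{equation}

The polynomial $(x+a)H(x)Y(x)$ has degree less than $2N$, so its $2N$-th difference is zero:
$$
\sum_{j=-N}^{N}(-1)^j\binom{2N}{N+j}(j+a)H(j)Y(j)=0 .
$$
The terms with $-a\le j<a$ vanish. The term $j=a$ has absolute value at least $2H(a)\binom{2N}{N+a}$,
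because $a$ and $Y(a)$ are non-zero integers. There are at most $k$ other terms, and by~\eqref{tail}
each has absolute value at most $km\binom{2N}{N+a}$. Therefore
\begin{equation}\label{peak}
2H(a)\le k^2m<k^3 .
\end{equation}
On the other hand, \eqref{cheb} gives $2H(a)=2T_m(1+8L/k^2)\ge(1+4\sqrt L/k)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $L=\lceil k^{2/3}\rceil$, so that the bound in the theorem is $4m$. If $f$ is a counterexample
then Lemma~\ref{lm:short} applies. We have $4\sqrt L/k\le4m/k\le1$, and $1+u\ge2^u$ for $0\le u\le1$, so
$$
k^3>\bigl(1+4\sqrt L/k\bigr)^m\ge2^{4m\sqrt L/k}\ge k^{8L^{3/2}/k}\ge k^8,
$$
a contradiction.
\end{proof}

\subsection{A bound of $O(\sqrt k\,\log^{3/2}k)$}

The proof of the theorem of~\cite{KMM} is now complete. It used only that the binomial coefficients
decrease away from the middle. Taking their rate of decrease into account gives more.

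\begin{theorem}\label{th:sqrt}
Theorem~\ref{th:main} remains true with $\lceil k^{2/3}\rceil$ replaced by
$\lceil\sqrt{2k\log k}\,\rceil$.
\end{theorem}
\begin{proof}
Take $L=\lceil\sqrt{2k\log k}\,\rceil$ and suppose that $f$ is a counterexample. We repeat the proof of
Lemma~\ref{lm:short} with
$$
H(x)=T_m\Bigl(1+\frac{a^2+2L-x^2}{km}\Bigr).
$$
To check~\eqref{tail}, let $a<|j|\le N$ and $v=(j^2-a^2)/(km)$. The argument of $T_m$ at $x=j$ lies in
$[1-v,1]$, so the second inequality in~\eqref{cheb} gives $|H(j)|\le\max(1,2v)^m\le e^{mv}$. Also
$$
\binom{2N}{N+j}\Big/\binom{2N}{N+a}=\prod_{i=a}^{|j|-1}\Bigl(1-\frac{2i+1}{N+i+1}\Bigr)
\le\exp\Bigl(-\sum_{i=a}^{|j|-1}\frac{2i+1}{k}\Bigr)=e^{-mv}.
$$
Thus~\eqref{tail} holds, and~\eqref{peak} follows as before. Put $u=2\sqrt{L/(km)}\le\sqrt{2/k}\le1$.
Since $Lm\ge2L^2\log k\ge4k\log^2k$, the first inequality in~\eqref{cheb} gives
$$
2H(a)\ge(1+u)^m\ge2^{mu}=2^{2\sqrt{Lm/k}}\ge k^4,
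$$
which contradicts~\eqref{peak}.
\end{proof}

Together with Fact~\ref{fact:learning}, this gives the learning result.

\begin{corollary}\label{cor:learning}
A symmetric $k$-junta can be identified from uniformly random examples, with probability at least
$1-\delta$, in time $n^{O(\sqrt k\,\log^{3/2}k)}\cdot\mathrm{poly}(2^k,n,\log(1/\delta))$.
\end{corollary}

\section{Discussion}

The argument above stops at $\sqrt k$. The pigeonhole step needs $L<m$, while the Chebyshev step, even
in its refined form, needs $Lm$ to exceed $k$. Under the Riemann hypothesis the bound of~\cite{ST}
becomes $O(\sqrt k\log k)$, so Theorem~\ref{th:sqrt} comes within a factor $\sqrt{\log k}$ of it
unconditionally.

For balanced functions the exponent $1/3$ of~\cite{SW} is better than ours, and a conjecture of von zur
Gathen and Roche~\cite{GR} would give a constant bound. It would be interesting to reach the exponent
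$1/3$ for unbalanced functions, and to do so by a short argument. The possibility raised in~\cite{KMM},
that a constant order always suffices, remains open.

\end{document}
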